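\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[top=27mm, bottom=27mm, left=22mm, right=22mm]{geometry}
\usepackage{xcolor}
\usepackage{cite}
\usepackage{array,booktabs}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Nm}{Nm}

\title{Existentially closed graphs with the probabilistic exponent can be constructed in polynomial time}
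\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $k$-existentially closed if every adjacency pattern on every set of $k$ vertices is realized by a further vertex. Such a graph has more than $2^k$ vertices, and random graphs show that $O(k^22^k)$ vertices suffice. Since 1981, the benchmark for deterministic constructions has been the Paley graphs, for which the property is guaranteed from order about $k^24^k$. We close this exponential gap. For every $\varepsilon>0$, we give a deterministic algorithm that, for every large $n$, constructs in time polynomial in $n$ a graph on $n$ vertices that is $\lfloor(1-\varepsilon)\log_2n\rfloor$-existentially closed. In particular, order $(2+\varepsilon)^k$ is attained, and the base $2$ is optimal. The same method gives the optimal base for tournaments, digraphs and edge colourings, and an elementary construction gives the optimal exponent for hypergraphs of every higher uniformity. The main construction concatenates an inner graph of bounded size with an outer code that has large distance and meets all boxes of a prescribed family. The few constraints that escape the concatenation are handled by a sparse oriented graph, which we analyse with Weil's bound and the Bonferroni inequalities.
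\end{abstract}

\section{Introduction}

Let $k$ be a positive integer, and write $[k]=\{1,\ldots,k\}$. A graph with at least $k$ vertices is \emph{$k$-existentially closed}, or \emph{$k$-e.c.}, if for every set $S$ of $k$ vertices and every $T\subseteq S$, some vertex outside $S$ is adjacent to all vertices of $T$ and to no vertex of $S\setminus T$. We call such a vertex a \emph{witness}. The property goes back to Erd\H os and R\'enyi \cite{ER1963}. In logic it is known as the $k$th extension axiom, and it is the basis of Fagin's proof of the zero--one law \cite{Fagin1976}. A $k$-e.c.\ graph contains every graph on $k+1$ vertices as an induced subgraph, and no first-order sentence with $k+1$ variables distinguishes it from the countable random graph. Thus, constructing small $k$-e.c.\ graphs amounts to derandomizing the first-order behaviour of random graphs \cite{NNT2005,DTF2023}. We refer to Bonato \cite{Bonato2009} for a survey.

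Let $f(k)$ be the smallest order of a $k$-e.c.\ graph. The exponential growth rate of $f(k)$ is easy to determine by a probabilistic argument. Our subject is the growth rate that can be reached by an efficient deterministic construction. Throughout, \emph{polynomial time} means time polynomial in the number of vertices of the output.

\subsection{Bounds and the construction problem}

The $2^k$ subsets of $S$ need distinct witnesses. On the other hand, a uniformly random graph on $n$ vertices fails to be $k$-e.c.\ with probability at most $\binom nk2^k(1-2^{-k})^{n-k}$. These two observations give
\begin{equation}\label{eq:random}
2^k+k\le f(k)\le(\ln2+o(1))\,k^22^k;
\end{equation}
see \cite{ER1963,CEV1985}. The method of conditional expectations finds a graph that attains the upper bound, but it keeps track of all $k$-element sets and takes time $n^{\Theta(\log n)}$.

The classical deterministic examples are algebraic. Following the work of Graham and Spencer on tournaments \cite{GS1971}, Blass, Exoo and Harary \cite{BEH1981} and Bollob\'as and Thomason \cite{BT1981} proved that large Paley graphs are $k$-e.c. More precisely, the Paley graph of order $n$ is $k$-e.c.\ as soon as
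\begin{equation}\label{eq:paley}
n>k^22^{2k-2}.
\end{equation}
The base $4$ reflects the square root in Weil's bound. The expected number of witnesses is about $n2^{-k}$, and it has to exceed an error term of order $k\sqrt n$.

Later work produced many other families. Cameron and Stark \cite{CS2002} obtained strongly regular examples from designs, and Naor, Nussboim and Tromer \cite{NNT2005} studied efficiently computable graphs that imitate random graphs in first-order logic. Combinatorial constructions were given by Blass and Rossman \cite{BR2005} and by Dreier and Tucker-Foltz \cite{DTF2023}. A guiding idea in the last two papers is to let one end of a pair decide whether the pair is an edge. In a natural form of this idea, a vertex consists of a vertex of a tournament in which every $k$ vertices are dominated by another one, together with a row of a table that displays every pattern on every $k$ columns. Such a tournament has at least $2^k$ vertices \cite{Erdos1963}, and such a table has at least $2^k$ rows. Hence, this approach also stops at the base $4$.

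The tables themselves are much better understood. They are the universal sets of Kleitman and Spencer \cite{KS1973}, and Naor, Schulman and Srinivasan \cite{NSS1995} constructed them deterministically with the optimal base $2$. The additional difficulty for graphs is that the table has to be symmetric, since every row is also a column. As far as we know, no polynomial-time construction of $k$-e.c.\ graphs of order $c^k$ was known for any constant $c<4$. The gap between \eqref{eq:random} and \eqref{eq:paley} therefore raises the following question.

\begin{question*}
What is the infimum of the constants $c$ for which $k$-e.c.\ graphs of order at most $c^k$ can be constructed deterministically in polynomial time?
\end{question*}

We show that the answer is $2$, the same base as in the probabilistic bound.

\subsection{Main results}

Our first theorem applies to every sufficiently large order.

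\begin{theorem}\label{thm:graphs}
For every $0<\varepsilon<1/2$, there is a deterministic polynomial-time algorithm that, given a sufficiently large integer $n$, outputs a graph on $n$ vertices that is $k$-e.c.\ for
\[ k=\lfloor(1-\varepsilon)\log_2n\rfloor.\]
\end{theorem}

By \eqref{eq:random}, no graph on $n$ vertices is $k$-e.c.\ with $k\ge\log_2n$, whereas \eqref{eq:paley} guarantees only $k=(1/2-o(1))\log_2n$. The degree of the polynomial in Theorem~\ref{thm:graphs} depends on $\varepsilon$, and our proof gives the degree $O(\varepsilon^{-3}\log^3(1/\varepsilon))$. The algorithm outputs the whole adjacency matrix. We do not claim that a single adjacency can be computed in time polynomial in $\log n$, as is possible for Paley graphs.

Theorem~\ref{thm:graphs} is a special case of a quantitative statement about more general structures. Let $\Sigma$ be a set of $q\ge2$ colours with an involution $\sigma\mapsto\bar\sigma$. A \emph{$\Sigma$-graph} on a set $V$ is a map $c$ from the ordered pairs of distinct elements of $V$ to $\Sigma$ such that $c(y,x)=\overline{c(x,y)}$. It is \emph{$k$-e.c.}\ if $|V|\ge k$ and, for every $k$-element set $S\subseteq V$ and every $\tau\colon S\to\Sigma$, there is a vertex $x\notin S$ with $c(x,y)=\tau(y)$ for all $y\in S$. A $k$-e.c.\ $\Sigma$-graph has more than $q^k$ vertices. For $q=2$, the trivial involution gives graphs and the nontrivial one gives tournaments. Digraphs arise for $q=4$, and edge colourings of complete graphs arise from the trivial involution for arbitrary $q$.

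\begin{theorem}\label{thm:general}
Fix $\Sigma$ as above and a prime $p\ge23$, and let $s=p-1$. For every sufficiently large $k$ and every integer $n$ with
\begin{equation}\label{eq:range}
q^ks^{71k/s}\le n\le q^{2k},
\end{equation}
a $k$-e.c.\ $\Sigma$-graph on $n$ vertices can be constructed deterministically in time $O(q^{Cs^3k})$. Here $C$ is an absolute constant, while the implied constant and the threshold for $k$ depend on $q$ and $s$.
\end{theorem}

Since $s^{71/s}\to1$ as $s\to\infty$, the base in \eqref{eq:range} can be brought arbitrarily close to the optimal value $q$.

\begin{corollary}\label{cor:base}
Fix $\Sigma$ and $\varepsilon>0$. For every sufficiently large $k$, a $k$-e.c.\ $\Sigma$-graph of order at most $(q+\varepsilon)^k$ can be constructed deterministically in polynomial time. In particular, this holds for graphs and tournaments of order at most $(2+\varepsilon)^k$.
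\end{corollary}

Table~\ref{tab:comparison} places the result for graphs beside the earlier bounds.

\begin{table}[t]
\centering
\caption{Constructions of $k$-e.c.\ graphs.}
\label{tab:comparison}
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{@{}lll@{}}
\toprule
Construction & Order $n$ & Deterministic running time\\
\midrule
Conditional expectations, \eqref{eq:random} & $O(k^22^k)$ & $n^{\Theta(\log n)}$\\
Paley graphs \cite{BEH1981,BT1981}, \eqref{eq:paley} & $O(k^24^k)$ & polynomial\\
Corollary~\ref{cor:base} & $\le(2+\varepsilon)^k$ & polynomial for fixed $\varepsilon$\\
\bottomrule
\end{tabular}
\end{table}

Finally, we consider higher uniformities. An $r$-uniform hypergraph with at least $k$ vertices is \emph{$k$-e.c.}\ if for every set $S$ of $k$ vertices and every family $\cT$ of $(r-1)$-element subsets of $S$, there is a vertex $x\notin S$ such that, for each $(r-1)$-element set $T\subseteq S$, the set $T\cup\{x\}$ is an edge exactly when $T\in\cT$. This requires more than $2^{\binom k{r-1}}$ vertices. Constructions for hypergraphs appear in \cite{BR2005,EFM2022,DTF2023}. For $r\ge3$, the cost of choosing the vertex that decides an edge is of lower order, so a simple variant of the method of \cite{BR2005,DTF2023} already has the optimal exponent. We record this to show that $r=2$ is the only case that needs a new construction.

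\begin{theorem}\label{thm:hyper}
Fix $r\ge3$. For every sufficiently large $k$, there is a $k$-e.c.\ $r$-uniform hypergraph on $2^{\binom k{r-1}+O(k\log k)}$ vertices in which membership of an edge can be decided deterministically in time polynomial in $k$.
\end{theorem}

We briefly describe the proof of Theorem~\ref{thm:general}. Each vertex carries a word of length $O(k)$ over a bounded alphabet. For most pairs $x,y$, each of the two vertices shows the other a short label, taken from a position that depends on the other vertex, and the colour of $xy$ is the colour of the two labels in a fixed inner $\Sigma$-graph. Prescribing the colours from $x$ to a set $S$ then confines the word of $x$ to a box. Only $2^{O(k)}$ boxes can arise, so a code meeting all of them can be found greedily. This fails for vertices of $S$ that crowd into one position or show equal labels. We arrange for these vertices to fall into at most $O(k/s)$ classes, and we let $x$ decide its colours to these classes alone. Since $x$ has to dominate only $O(k/s)$ classes, the factor $2^k$ lost by the tournament above is replaced by $s^{O(k/s)}$. Concatenation of inner and outer codes is due to Forney \cite{Forney1966}, and the rule that a dominating vertex decides an edge is the one discussed above.

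Section~\ref{sec:prelim} states two standard inequalities and derives the greedy constructions that we need. Section~\ref{sec:main} proves Theorem~\ref{thm:general} and deduces Theorem~\ref{thm:graphs} and Corollary~\ref{cor:base}. Section~\ref{sec:hyper} proves Theorem~\ref{thm:hyper}, and Section~\ref{sec:remarks} lists some remaining problems.

\section{Preliminaries}\label{sec:prelim}

The tools in this section are standard, but we need them in specific forms. Section~\ref{sec:sieve} contains the inequalities used to analyse the oriented graph. Section~\ref{sec:greedy} shows that a greedy covering can be carried out while a large minimum distance is maintained. Section~\ref{sec:universal} gives universal families over an arbitrary alphabet. The \emph{density} of a subset of a finite set $\Omega$ is its size divided by $|\Omega|$.

\subsection{The Bonferroni inequalities and Weil's bound}\label{sec:sieve}

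Let $E_y$, for $y\in Y$, be subsets of a finite set $Z$. For $T\subseteq Y$, let $n_T=|\bigcap_{y\in T}E_y|$, with $n_\emptyset=|Z|$. By the Bonferroni inequalities \cite{GalambosSimonelli1996}, for every odd $K$,
\begin{equation}\label{eq:bonferroni}
\Bigl|Z\setminus\bigcup_{y\in Y}E_y\Bigr|\ge\sum_{T\subseteq Y,\ |T|\le K}(-1)^{|T|}n_T,
\end{equation}
and the reverse inequality holds for even $K$. The same holds in any probability space. Applying the reverse inequality, of order $K+1$, to $m$ independent events of probability $\theta$, we get
\begin{equation}\label{eq:truncation}
\sum_{j=0}^K(-1)^j\binom mj\theta^j\ge(1-\theta)^m-\binom m{K+1}\theta^{K+1}\qquad(K\text{ odd}).
\end{equation}

We use Weil's bound in the following form, with the convention $\chi(0)=0$.

\begin{theorem}[{Weil; see \cite[Theorem 5.41]{LN1997}}]\label{thm:weil}
Let $\chi$ be a multiplicative character of order $s>1$ of a finite field $F$. Let $g\in F[X]$ be a monic polynomial of positive degree that is not an $s$th power and has $t$ distinct roots in its splitting field. Then $\bigl|\sum_{z\in F}\chi(g(z))\bigr|\le(t-1)\sqrt{|F|}$.
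\end{theorem}

\subsection{Greedy codes}\label{sec:greedy}

Let $\Omega=[Q]^P$ and $0<\delta<1$. Two words of $\Omega$ are \emph{close} if they agree in more than $\delta P$ positions. A set of words is \emph{separated} if no two distinct words in it are close. By a union bound over sets of $\lceil\delta P\rceil$ positions, the words close to a given word have density at most
\begin{equation}\label{eq:kappa}
\kappa=2^PQ^{-\delta P}.
\end{equation}
The first part of the next lemma is Gilbert's argument \cite{Gilbert1952}. The second combines it with the usual greedy algorithm for set cover \cite{Lovasz1975}.

\begin{lemma}\label{lem:greedy}
\begin{enumerate}
\item[(i)] If $N\kappa\le1$, then a separated set of $N$ words can be found in time polynomial in $|\Omega|$.
\item[(ii)] Let $\cB$ be a list of at most $B$ subsets of $\Omega$, each of density at least $\beta>0$, and let $M=\lceil(2/\beta)\ln B\rceil+1$. If $M\kappa\le\beta/2$, then a separated set of at most $M$ words that meets every member of $\cB$ can be found in time polynomial in $|\Omega|B$.
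\end{enumerate}
\end{lemma}

\begin{proof}
We choose words one at a time, and call a word \emph{available} if it is close to none of the words already chosen. In part (i), fewer than $N$ chosen words exclude a set of density less than $1$, so an available word exists.

In part (ii), as long as at most $M$ words have been chosen, the unavailable words have density at most $\beta/2$. Hence, the available words in any member of $\cB$ form a set of density at least $\beta/2$ in $\Omega$. By averaging, some available word lies in at least a fraction $\beta/2$ of the members that have not yet been met. We find such a word by exhaustive search and choose it. Since $B(1-\beta/2)^M<1$, every member has been met after at most $M$ steps.
\end{proof}

\subsection{Universal families}\label{sec:universal}

We first recall that a small modulus separates any given set of integers, an observation used by Fredman, Koml\'os and Szemer\'edi \cite{FKS1984}.

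\begin{lemma}\label{lem:modulus}
Let $N\ge2$ and $M\ge\max\{7,k^2\log_2N\}$ be integers. For every set of at most $k$ elements of $[N]$, there is $\pi\in[M]$ such that these elements are distinct modulo $\pi$.
\end{lemma}

\begin{proof}
The product $\Delta$ of the positive pairwise differences satisfies $1\le\Delta<N^{k^2}\le2^M$. Since $\operatorname{lcm}(1,\ldots,M)\ge2^M$ for $M\ge7$ \cite{Nair1982}, some $\pi\in[M]$ does not divide $\Delta$, and hence divides none of the differences.
\end{proof}

A family of maps from a set $I$ to $\Sigma$ is \emph{$t$-universal} if every map from a $t$-element subset of $I$ to $\Sigma$ is the restriction of a member of the family. For $q=2$, the following lemma is contained in the work of Naor, Schulman and Srinivasan \cite{NSS1995}. We give their splitting argument for general $q$.

\begin{lemma}\label{lem:universal}
Fix $\Sigma$ with $|\Sigma|=q$, let $k$ be sufficiently large, and let $N=q^{2k}$. For $0\le t\le k$, a $t$-universal family $U_t$ of maps $[N]\to\Sigma$ with $|U_t|\le q^tk^{O(\log k)}$ can be constructed in time $q^{O(k)}$. The constant in the last exponent is absolute.
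\end{lemma}

\begin{proof}
Let $M=\lceil k^2\log_2N\rceil=O(k^3)$, $I=\{0,\ldots,M-1\}$, $\ell=\lceil\log_2k\rceil$ and $r=\lceil k/\ell\rceil$. For each $m\le r$, we first construct an $m$-universal family $W_m$ on $I$. There are at most $(qM)^r\le2^{4k}$ maps from $m$-element subsets of $I$ to $\Sigma$, and a uniformly random map $I\to\Sigma$ extends each of them with probability $q^{-m}$. Fixing the $M$ values one at a time by conditional expectations, we find a map that extends at least a fraction $q^{-m}$ of the partial maps not yet extended. After at most $4kq^m$ repetitions, none remain. This takes time $q^{O(k)}$.

Fix integers $0\le t_1,\ldots,t_\ell\le r$ with sum $t$. For every $\pi\in[M]$, every partition of $I$ into consecutive, possibly empty, intervals $I_1,\ldots,I_\ell$, and all $g_j\in W_{t_j}$, include in $U_t$ the map that sends $y$ to $g_j(y\bmod\pi)$ when $y\bmod\pi\in I_j$. Then
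\[ |U_t|\le M(M+1)^\ell(4k)^\ell q^t=q^tk^{O(\log k)}.\]
Given a map from a $t$-element subset of $[N]$ to $\Sigma$, choose $\pi$ by Lemma~\ref{lem:modulus}. Then choose the intervals so that $I_j$ contains exactly $t_j$ of the residues, and choose $g_j$ to take the required values on these residues.
\end{proof}

\section{Proofs of Theorems~\ref{thm:graphs} and~\ref{thm:general}}\label{sec:main}

Throughout this section, $\Sigma$ and the prime $p\ge23$ are fixed, $s=p-1\ge22$, and $k$ is sufficiently large in terms of $q$ and $s$. Implied constants may depend on $q$ and $s$ unless stated otherwise. Sections~\ref{sec:oriented} and~\ref{sec:inner} prepare the ingredients. Section~\ref{sec:construction} defines the $\Sigma$-graph, Section~\ref{sec:witness} finds the witnesses, and Section~\ref{sec:finish} completes the proofs.

\subsection{A sparse oriented graph}\label{sec:oriented}

Let $F$ be the field of order $p^e$, where $e$ is the least odd positive integer with $p^e\ge s^{22k/s}$. Then
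\begin{equation}\label{eq:field}
s^{22k/s}\le|F|\le p^2s^{22k/s}\le s^{23k/s}.
\end{equation}
Let $\Nm\colon F\to\F_p$ be the norm, and write $z\to v$ if $\Nm(z-v)=1$. Since $e$ is odd, $\Nm(-1)=-1$, so $z\to v$ and $v\to z$ never hold together. We say that $z$ and $v$ are \emph{unrelated} if neither holds, that is, if $\Nm(z-v)\ne\pm1$. In particular, every element is unrelated to itself.

The next lemma prescribes the relation to as many as $k$ elements, although $|F|$ is much smaller than $2^k$ when $s$ is large. A direct expansion into characters would produce an error term that is too large, so we first truncate inclusion--exclusion, as in Brun's pure sieve.

\begin{lemma}\label{lem:oriented}
Let $X,Y\subseteq F$ be disjoint sets with $|X|\le k/s$ and $|Y|\le k$. Then there is $z\in F\setminus(X\cup Y)$ such that $z\to v$ for all $v\in X$ and $z$ is unrelated to all $v\in Y$.
\end{lemma}

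\begin{proof}
Let $Z$ be the set of $z\in F\setminus(X\cup Y)$ with $z\to v$ for all $v\in X$. For $v\in Y$, let $E_v$ be the set of $z\in Z$ with $\Nm(z-v)=\pm1$, and let $n_T$ be as in Section~\ref{sec:sieve}. We have to show that the sets $E_v$ do not cover $Z$.

Let $\chi$ be the composition of the norm with a character of $\F_p^\times$ of order $s$. The norm maps $F^\times$ onto $\F_p^\times$, so $\chi$ has order $s$. On $F^\times$, the indicator function of $\Nm=1$ is the average of the $s$ characters $\chi^j$ with $0\le j<s$, and the indicator function of $\Nm=\pm1$ is the average of the $s/2$ characters with $j$ even. Hence, $n_T$ is an average of sums
\[ \sum_{z\in F\setminus(X\cup Y)}\chi\Bigl(\prod_{v\in X\cup T}(z-v)^{j_v}\Bigr),\qquad0\le j_v<s.\]
The sum in which all $j_v$ vanish has weight $s^{-|X|}(2/s)^{|T|}$ and differs from $|F|$ by at most $2k$. By Theorem~\ref{thm:weil}, every other sum has absolute value at most $2k\sqrt{|F|}+2k$, where the second term accounts for the omitted values of $z$. Therefore,
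\begin{equation}\label{eq:nT}
\Bigl|n_T-s^{-|X|}(2/s)^{|T|}|F|\Bigr|\le4k\sqrt{|F|}.
\end{equation}

Let $K$ be the odd integer with $8k/s\le K<8k/s+2$. In the following estimates, $\exp(1)$ is written out to avoid confusion with the degree of $F$. We have
\[ \binom k{K+1}\Bigl(\frac2s\Bigr)^{K+1}\le\Bigl(\frac{2k\exp(1)}{s(K+1)}\Bigr)^{K+1}
\le\Bigl(\frac{\exp(1)}4\Bigr)^{8k/s}\le\exp(-3.09k/s),\]
and $(1-2/s)^k\ge\exp(-3k/s)$. By \eqref{eq:truncation}, it follows that
\[ \sum_{j=0}^K(-1)^j\binom{|Y|}j\Bigl(\frac2s\Bigr)^j\ge\frac12\exp(-3k/s)\ge\frac12s^{-k/s},\]
where we used $\exp(3)<22\le s$. The number of sets $T\subseteq Y$ with $|T|\le K$ is at most $(k\exp(1)/K)^K\le s^{8k/s+2}$. Substituting \eqref{eq:nT} into \eqref{eq:bonferroni}, we see that the number of uncovered elements of $Z$ is at least
\[ \frac12s^{-2k/s}|F|-4k\,s^{8k/s+2}\sqrt{|F|}.\]
This is positive, because $\sqrt{|F|}\ge s^{11k/s}>8ks^{10k/s+2}$ by \eqref{eq:field}.
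\end{proof}

\subsection{The inner $\Sigma$-graph and the outer codes}\label{sec:inner}

Choose a prime $P$ by Bertrand's postulate, and set
\begin{equation}\label{eq:parameters}
2sk\le P\le4sk,\qquad Q=q^{5s^2},\qquad\delta=\frac1{2s^2}.
\end{equation}
We index the positions of words in $\Omega=[Q]^P$ by $\F_P$. Since $\delta P\ge k/s$, the quantity in \eqref{eq:kappa} satisfies
\begin{equation}\label{eq:kappabound}
\kappa\le2^{4sk}q^{-5sk}\le q^{-sk}.
\end{equation}
The elements of $\Lambda=[Q]\times[Q]$ are called \emph{labels}. The inner $\Sigma$-graph lives on $\Lambda$. It has almost the expected number of witnesses for every small set, even when the first component of the witness is prescribed.

\begin{lemma}\label{lem:inner}
There is a $\Sigma$-graph $G$ on $\Lambda$ with the following property. For every $\eta\in[Q]$, every $T\subseteq\Lambda$ with $|T|\le s$ and every $\phi\colon T\to\Sigma$, the set
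\[ R(\eta,T,\phi)=\bigl\{\alpha\in[Q]:(\eta,\alpha)\notin T\text{ and }G((\eta,\alpha),\lambda)=\phi(\lambda)\text{ for all }\lambda\in T\bigr\}\]
has at least $(1-1/s)q^{-|T|}Q$ elements.
\end{lemma}

\begin{proof}
Order $\Lambda$, and choose the colours $G(\lambda,\lambda')$ with $\lambda<\lambda'$ independently and uniformly. Fix $\eta$, $T$ and $\phi$. There are at least $Q-s$ values $\alpha$ with $(\eta,\alpha)\notin T$. Each belongs to $R(\eta,T,\phi)$ with probability $q^{-|T|}$, and these events are independent because they involve disjoint sets of pairs. The mean of $|R(\eta,T,\phi)|$ exceeds the required value by at least $(Q/s-s)q^{-s}\ge Q/(2sq^s)$. By Hoeffding's inequality \cite{Hoeffding1963}, the requirement fails with probability at most
\[ \exp\Bigl(-\frac Q{2s^2q^{2s}}\Bigr)\le\exp(-\sqrt Q).\]
There are at most $Q(1+qQ^2)^s\le Q^{4s}$ triples $(\eta,T,\phi)$, and $\sqrt Q>4s\ln Q$. A union bound completes the proof.
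\end{proof}

The size of $\Lambda$ does not depend on $k$, so $G$ can be found by exhaustive search in constant time. We fix $G$ from now on.

\begin{definition}\label{def:test}
A \emph{test of weight $m$} is a family of triples $(\eta_j,T_j,\phi_j)$ as in Lemma~\ref{lem:inner}, indexed by $j\in\F_P$, such that $\sum_j|T_j|=m$. Its \emph{box} is $\prod_jR(\eta_j,T_j,\phi_j)\subseteq\Omega$.
\end{definition}

\begin{lemma}\label{lem:outer}
For $0\le m\le k$, there is a separated set $A_m\subseteq\Omega$ that meets the box of every test of weight $m$ and satisfies $1\le|A_m|=O(kq^ms^{k/s})$. It can be constructed in time polynomial in $Q^P$.
\end{lemma}

\begin{proof}
If $T_j$ is empty, then the $j$th factor of the box is $[Q]$. At most $k$ of the sets $T_j$ are nonempty, so Lemma~\ref{lem:inner} shows that every box has density at least
\[ q^{-m}(1-1/s)^k\ge q^{-m}\exp(-2k/s)\ge q^{-m}s^{-k/s}=:\beta.\]
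A test is specified by the values $\eta_j$, the sizes $|T_j|$, and $m$ labels with their colours. Thus, the number of tests is at most
\[ Q^P\,2^{P+k}(qQ^2)^k\le Q^{2P}=:B,\]
where we used $P\ge44k$. In particular, $\ln B=O(k)$, and the integer $M$ in Lemma~\ref{lem:greedy}(ii) is $O(kq^ms^{k/s})$. Since $s^{1/s}\le2$, we have $\beta\ge q^{-2k}$ and $M=O(kq^{2k})$. Together with \eqref{eq:kappabound}, this gives $M\kappa\le\beta/2$, so Lemma~\ref{lem:greedy}(ii) applies.
\end{proof}

\subsection{The construction}\label{sec:construction}

Let $n$ satisfy \eqref{eq:range}. Let $N=q^{2k}$, and let $U_0,\ldots,U_k$ be the families from Lemma~\ref{lem:universal}. Let $d$ be the least integer with $P^d\ge|F|$, and fix an injection $w\mapsto\widehat w$ from $F$ to $\F_P^d$. Let $V_0$ be the set of all tuples $(w,b,i,\gamma,t,u,a)$ with
\[ w,b\in F,\qquad i\in\F_P,\qquad\gamma\in\F_P^d,\qquad0\le t\le k,\qquad u\in U_t,\qquad a\in A_{k-t}.\]
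By Lemmas~\ref{lem:universal} and~\ref{lem:outer}, we have $|U_t||A_{k-t}|\le q^ks^{k/s}k^{O(\log k)}$ for every $t$. Since $P^d\le P|F|$, it follows from \eqref{eq:field} that
\begin{equation}\label{eq:order}
|V_0|\le(k+1)P^2|F|^3q^ks^{k/s}k^{O(\log k)}\le q^ks^{71k/s}\le n.
\end{equation}
Let $V$ be any $n$-element subset of $\{0,\ldots,n-1\}\times V_0$ that contains $\{0\}\times V_0$. The extra component only serves to make the order exactly $n$. We number the vertices by elements of $[N]$, so that every member of $U_t$ is defined on $V$.

We write $w_x,b_x,i_x,\gamma_x,t_x,u_x,a_x$ for the components of a vertex $x$. The \emph{head} of $x$ is the tuple of all its components except $a_x$, including the extra one. At most $N$ heads occur, and $N\kappa\le1$ by \eqref{eq:kappabound}. By Lemma~\ref{lem:greedy}(i), we can assign words of $\Omega$ to the heads so that distinct heads receive words that are not close. Let $h_x$ be the word assigned to the head of $x$.

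For distinct vertices $x$ and $y$, define the \emph{position} of $y$ in $x$ and the \emph{label that $x$ shows to $y$} by
\begin{equation}\label{eq:label}
j(x,y)=\gamma_x\cdot\widehat w_y+i_y\in\F_P,\qquad
\lambda(x,y)=\bigl(h_x(i_y),\ a_x(j(x,y))\bigr)\in\Lambda.
\end{equation}
Note that both depend on $y$ only through $w_y$ and $i_y$. We say that $x$ \emph{controls} $y$ if either $w_x\to w_y$, or $w_x$ and $w_y$ are unrelated and $b_x\to b_y$. Two vertices never control each other. The colouring $c$ is defined by three rules.
\begin{enumerate}
\item[(R1)] If $x$ controls $y$, then $c(x,y)=u_x(y)$ and $c(y,x)=\overline{u_x(y)}$.
\item[(R2)] If neither vertex controls the other and $\lambda(x,y)\ne\lambda(y,x)$, then
\[ c(x,y)=G(\lambda(x,y),\lambda(y,x)).\]
\item[(R3)] For every remaining pair, with $x$ numbered before $y$, let $c(x,y)=\sigma_0$ and $c(y,x)=\bar\sigma_0$, where $\sigma_0\in\Sigma$ is fixed.
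\end{enumerate}
Since $G$ is a $\Sigma$-graph, rule (R2) gives $c(y,x)=\overline{c(x,y)}$. Hence, $c$ is a $\Sigma$-graph on $V$.

\subsection{Finding a witness}\label{sec:witness}

\begin{lemma}\label{lem:witness}
The $\Sigma$-graph $c$ is $k$-e.c.
\end{lemma}

\begin{proof}
Fix a $k$-element set $S\subseteq V$ and a map $\tau\colon S\to\Sigma$. We construct a witness $x=(0,w,b,i,\gamma,t,u,a)$ by choosing, in this order, $w$, the pair $(i,\gamma)$, $b$, the pair $(t,u)$, and $a$. No choice will affect the properties secured by the earlier ones.

\medskip\noindent\emph{Step 1: the choice of $w$.}
Call $v\in F$ \emph{heavy} if more than $s$ vertices $y\in S$ have $w_y=v$, and \emph{light} if the number of these vertices is between $1$ and $s$. There are at most $k/s$ heavy elements. By Lemma~\ref{lem:oriented}, we can choose $w$, neither heavy nor light, such that $w\to v$ for every heavy $v$ and $w$ is unrelated to every light $v$. In particular, $x$ will not belong to $S$. Let $S_1$ be the set of $y\in S$ for which $w_y$ is heavy, and let $S'=S\setminus S_1$.

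\medskip\noindent\emph{Step 2: the choice of $i$ and $\gamma$.}
By \eqref{eq:label}, once $w$, $i$ and $\gamma$ are fixed, the position of $y\in S'$ in $x$ and the label that $y$ shows to $x$ are
\[ j_y=\gamma\cdot\widehat w_y+i_y\qquad\text{and}\qquad
\lambda_y=\bigl(h_y(i),\ a_y(\gamma_y\cdot\widehat w+i)\bigr),\]
whatever the remaining components of $x$ are. Say that distinct vertices $y,y'\in S'$ are \emph{in conflict} if one of the following holds:
\begin{enumerate}
\item[(a)] $(w_y,i_y)\ne(w_{y'},i_{y'})$ and $j_y=j_{y'}$;
\item[(b)] $(w_y,i_y)=(w_{y'},i_{y'})$ and $\lambda_y=\lambda_{y'}$.
\end{enumerate}

\begin{claim}\label{claim:conflict}
There is a choice of $(i,\gamma)$ for which at most $k/s$ vertices of $S'$ are in conflict with another vertex.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:conflict}]
Choose $i\in\F_P$ and $\gamma\in\F_P^d$ uniformly at random, and fix distinct $y,y'\in S'$. Suppose first that $(w_y,i_y)\ne(w_{y'},i_{y'})$. If $w_y=w_{y'}$, then $j_y-j_{y'}=i_y-i_{y'}\ne0$. Otherwise, $\widehat w_y-\widehat w_{y'}$ is nonzero, and $j_y-j_{y'}$ is uniform on $\F_P$. Thus, (a) has probability at most $1/P$.

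Suppose next that $(w_y,i_y)=(w_{y'},i_{y'})$. If the heads of $y$ and $y'$ differ, then $h_y$ and $h_{y'}$ are not close, so the first components of $\lambda_y$ and $\lambda_{y'}$ agree with probability at most $\delta$. If the heads are equal, then $\gamma_y=\gamma_{y'}$, and $a_y$ and $a_{y'}$ are distinct words of the same separated set $A_{k-t_y}$. The second components of the labels are the letters of these two words in the same uniformly distributed position, so they agree with probability at most $\delta$. Thus, (b) has probability at most $\delta$.

Since $w_y$ is light, at most $s$ vertices of $S'$ have the same value of $w$ as $y$. By \eqref{eq:parameters}, the expected number of vertices in conflict is therefore at most
\[ k\Bigl(\frac kP+s\delta\Bigr)\le k\Bigl(\frac1{2s}+\frac1{2s}\Bigr)=\frac ks.\qedhere\]
\end{proof}

We fix $i$ and $\gamma$ as in Claim~\ref{claim:conflict}.

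\medskip\noindent\emph{Step 3: the choice of $b$.}
Let $X$ be the set of values $b_y$, where $y$ runs through the vertices in conflict, and let $Y=\{b_y:y\in S'\}\setminus X$. Then $|X|\le k/s$ and $|Y|\le k$. By Lemma~\ref{lem:oriented}, we can choose $b$ such that $b\to v$ for all $v\in X$ and $b$ is unrelated to all $v\in Y$. Let
\[ S_2=\{y\in S':b_y\in X\}\qquad\text{and}\qquad S_3=S'\setminus S_2.\]
The choices of $w$ and $b$ ensure that $x$ will control every vertex of $S_1\cup S_2$. They also ensure that, for $y\in S_3$, neither of $x$ and $y$ will control the other. No vertex of $S_3$ is in conflict.

\medskip\noindent\emph{Step 4: the choice of $t$ and $u$.}
Let $t=|S_1\cup S_2|$, and choose $u\in U_t$ that agrees with $\tau$ on $S_1\cup S_2$. By (R1), we will have $c(x,y)=\tau(y)$ for all $y\in S_1\cup S_2$. The head of $x$ is now fixed. It is the head of a vertex in $\{0\}\times V_0$, so the word $h_x$ is defined, and it does not depend on $a$.

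\medskip\noindent\emph{Step 5: the choice of $a$.}
For $j\in\F_P$, let $S(j)=\{y\in S_3:j_y=j\}$. Since no conflict of type (a) occurs in $S_3$, all vertices of $S(j)$ have the same pair $(w_y,i_y)$. This value of $w_y$ is light, so $|S(j)|\le s$. Since no conflict of type (b) occurs, the labels $\lambda_y$ with $y\in S(j)$ are distinct. We may therefore define
\[ \eta_j=h_x(i_y)\ \text{ for any }y\in S(j),\qquad T_j=\{\lambda_y:y\in S(j)\},\qquad\phi_j(\lambda_y)=\tau(y),\]
with $\eta_j=1$ if $S(j)$ is empty. These triples form a test of weight $|S_3|=k-t$. By Lemma~\ref{lem:outer}, its box contains a word $a\in A_{k-t}$, and this completes the choice of $x\in\{0\}\times V_0\subseteq V$.

Let $y\in S(j)$. By \eqref{eq:label}, we have $\lambda(x,y)=(\eta_j,a(j))$ and $\lambda(y,x)=\lambda_y\in T_j$. Since $a(j)\in R(\eta_j,T_j,\phi_j)$, these two labels differ, and (R2) gives
\[ c(x,y)=G\bigl((\eta_j,a(j)),\lambda_y\bigr)=\phi_j(\lambda_y)=\tau(y).\]
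Together with Step 4, this shows that $x$ is a witness for $S$ and $\tau$.
\end{proof}

\begin{remark}\label{rem:t}
The sets $S_1$ and $S_2$ need not be small, and $t$ can take any value between $0$ and $k$. Only the number of heavy elements and the size of $X$ are bounded by $k/s$. This is why both $U_t$ and $A_{k-t}$ must have nearly optimal size: their main factors $q^t$ and $q^{k-t}$ multiply to $q^k$ for every $t$.
\end{remark}

\subsection{Completion of the proofs}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The $\Sigma$-graph of Section~\ref{sec:construction} has $n$ vertices and is $k$-e.c.\ by Lemma~\ref{lem:witness}. It remains to bound the running time. The prime $P$ and the field $F$, with its norm, can be found by exhaustive search in time polynomial in $k$ and $|F|$. The inner $\Sigma$-graph takes constant time, and the families $U_t$ take time $q^{O(k)}$. The codes $A_m$ and the words $h_x$ take time polynomial in
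\[ Q^P\le q^{20s^3k}.\]
Given these objects, the vertices can be listed and the rules (R1)--(R3) evaluated in time polynomial in $N$ and $|F|$. All these polynomials have absolute degrees, and $N,|F|\le Q^P$. Hence, the total time is $O(q^{Cs^3k})$ for an absolute constant $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
By Bertrand's postulate, there is a prime $p\ge23$ such that $s=p-1$ satisfies $s^{71/s}\le2^\varepsilon$ and $s=O(\varepsilon^{-1}\log(1/\varepsilon))$, with an absolute implied constant. Let $k=\lfloor(1-\varepsilon)\log_2n\rfloor$. Then
\[ 2^ks^{71k/s}\le2^{(1+\varepsilon)k}\le n^{1-\varepsilon^2}\le n.\]
Since $\varepsilon<1/2$, we also have $n\le4^k$ for all sufficiently large $n$. Thus, Theorem~\ref{thm:general} applies with $q=2$ and the trivial involution. The running time is $O(n^{Cs^3})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:base}]
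Choose $p$ so large that $qs^{71/s}<\min\{q+\varepsilon,q^2\}$, and apply Theorem~\ref{thm:general} with $n=\lceil q^ks^{71k/s}\rceil$. For large $k$, this integer satisfies \eqref{eq:range} and is at most $(q+\varepsilon)^k$. Since $n\ge q^k$, the running time is polynomial in $n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:hyper}}\label{sec:hyper}

For $r\ge3$, a vertex can afford to name all $k$ vertices for which it is meant to be a witness. No concatenation is needed, and every edge is decided by a single vertex.

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Let $P=k^2+k+1$ and $M=k^{r+3}$. The vertices are the tuples $x=(i,L,\pi,\rho,\cT)$, where $i\in[P]$, $L\in[P]^k$, $\pi\in[M]$, $\rho\in\{0,\ldots,M-1\}^k$, and $\cT$ is a family of $(r-1)$-element subsets of $[k]$. Their number is
\[ n=(PM)^{k+1}\,2^{\binom k{r-1}}=2^{\binom k{r-1}+O(k\log k)}.\]
We identify the vertices with the elements of $[n]$ by a mixed-radix encoding. For large $k$, we have $k^2\log_2n\le M$, so Lemma~\ref{lem:modulus} applies with $N=n$.

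Let $E$ be a set of $r$ vertices. Call $x\in E$ a \emph{leader} of $E$ if, for every $y\in E\setminus\{x\}$, the value $i_y$ occurs in $L_x$ and the value $i_x$ does not occur in $L_y$. These two conditions show that $E$ has at most one leader. We declare $E$ to be an edge if it has a leader $x$ and
\[ \bigl\{l\in[k]:\rho_x(l)=y\bmod\pi_x\text{ for some }y\in E\setminus\{x\}\bigr\}\in\cT_x.\]
This rule can be evaluated in time polynomial in $k$.

Let $S=\{y_1,\ldots,y_k\}$, and let a family of $(r-1)$-element subsets of $S$ be given. Let $\cT$ be the corresponding family of index sets. Since $P>k^2+k$, there is $i\in[P]$ that differs from every $i_{y_l}$ and occurs in no list $L_{y_l}$. Let $L=(i_{y_1},\ldots,i_{y_k})$. Choose $\pi$ so that $y_1,\ldots,y_k$ are distinct modulo $\pi$, and let $\rho(l)=y_l\bmod\pi$. The vertex $x=(i,L,\pi,\rho,\cT)$ lies outside $S$. For every $(r-1)$-element set $J\subseteq[k]$, it is the leader of $\{x\}\cup\{y_l:l\in J\}$, and this set is an edge exactly when $J\in\cT$.
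\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:graphs} shows that deterministic polynomial time is enough to reach the exponential growth rate of the smallest $k$-e.c.\ graphs, in place of the square of this rate given by Weil's bound. Theorems~\ref{thm:general} and~\ref{thm:hyper} give the corresponding statements for coloured and oriented graphs and for hypergraphs. These results concern the exponent only. They do not improve the existence bound in \eqref{eq:random}.

The dependence of the degree of the running time on $\varepsilon$ comes from the outer codes. In Lemma~\ref{lem:outer}, the greedy algorithm inspects all tests, whose number is exponential in $k$ with a base that grows with $s$. For universal families, the analogous search is shortened by splitting the positions into intervals and taking a product, as in Lemma~\ref{lem:universal}. A product code, however, contains words that agree in most positions, and Claim~\ref{claim:conflict} then fails.

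\begin{problem}\label{prob:uniform}
Is there a single deterministic polynomial-time algorithm that constructs $k$-e.c.\ graphs of order $2^{k+o(k)}$, or even of order $2^kk^{O(1)}$?
\end{problem}

Paley graphs and the hypergraphs of Theorem~\ref{thm:hyper} have the further advantage that each edge can be computed without constructing the whole object. Our graphs are not known to have this property.

\begin{problem}\label{prob:local}
For some constant $c<4$, are there $k$-e.c.\ graphs of order at most $c^k$ in which adjacency can be decided deterministically in time polynomial in $k$?
\end{problem}

\end{document}
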